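\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\title{Scopes moves and decomposable Specht modules labelled by bihooks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{ex}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathsf{e}}
\newcommand{\rf}{\mathsf{f}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\begin{abstract}
Speyer and Sutton found families of decomposable Specht modules for the Hecke algebras of type $B$, labelled by pairs of hooks. They conjectured that there are no others with such labels when the quantum characteristic is at least $3$ and the field does not have characteristic $2$. We prove their conjecture, and show that no further labels occur in characteristic $2$ either. The proof uses a one-sided version of the Scopes moves for Ariki-Koike algebras.
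\end{abstract}
\maketitle

\section{Introduction}
To show that a module is decomposable, it is enough to write down one idempotent. To show that a list of decomposable modules is complete, every other idempotent has to be ruled out, and the history of Specht modules suggests some caution here. For the symmetric groups, decomposable Specht modules exist only in characteristic $2$. Murphy~\cite{Murphy} determined those labelled by hooks in 1980, and the next examples were found more than thirty years later by Dodge and Fayers~\cite{DF}. The hooks for the Hecke algebras of type $A$ at $q=-1$ were dealt with by Speyer~\cite{Speyer}.

For the Ariki-Koike algebras, all Specht modules are indecomposable if the quantum characteristic $e$ is not $2$ and the cyclotomic parameters are distinct~\cite{RouqSchur,FS}. Speyer and Sutton~\cite{SS} discovered that this fails for every finite $e$ once two parameters coincide. They worked in type $B$ with \emph{bihooks}, that is, bipartitions whose components are both hooks. Say that a bihook is \emph{horizontal} if it has the form
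\[((ke+x,1^y),(je+x,1^y)),\qquad j,k\geq 1,\]
where either $x=y=0$, or $0<x\leq e$, $0\leq y<e$ and $x+y\neq e$. Say that it is \emph{vertical} if it is the conjugate of a horizontal bihook. For $e\geq 3$ and equal parameters, over a field of characteristic $p\neq 2$, they proved the following.
\begin{itemize}
\item A horizontal or vertical bihook labels a decomposable Specht module if $j,k>1$. If $j=1$ or $k=1$, it does so if and only if $p\nmid j+k$.
\item The bihook $(\la,\la)$ labels a decomposable Specht module if $|\la|=e$.
\end{itemize}
They conjectured that no other bihook labels a decomposable Specht module, and proved this in some cases, including bihooks of size at most $2e$. Muth, Speyer and Sutton~\cite{MSS} later described the structure of the modules labelled by horizontal and vertical bihooks, including the case $p=2$. As far as we know, the conjecture has remained open. We prove it here, with no assumption on $p$.

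\begin{theorem}\label{Main}
Suppose that $3\leq e<\infty$, that the two cyclotomic parameters are equal and that $\la$ and $\mu$ are hooks. If $S^{(\la,\mu)}$ is decomposable then $(\la,\mu)$ is horizontal or vertical, or $\la=\mu$ and $|\la|=e$.
\end{theorem}

Together with the results above, this classifies the decomposable Specht modules labelled by bihooks when $e\geq3$ and $p\neq2$.

Our strategy has a parallel in Lyle's paper on Rouquier blocks for Ariki-Koike algebras~\cite{Lyle}. There, a block is stretched into a normal form by swapping two runners in all the components of a multipartition at once. These are the Scopes moves~\cite{Scopes,DA,Webster}, and they lose no information because each component satisfies the Scopes condition. We make such moves in the opposite direction, on one module at a time. The main point is that it is enough for \emph{one} component to satisfy the Scopes condition. The move is then no longer an equivalence, but it still embeds one endomorphism algebra into another, and this is what a proof of indecomposability needs.

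Some of the ingredients are familiar. Removing all the nodes of a given residue is a standard step in the study of irreducible Specht modules~\cite{Fayers}, and induction functors were used to propagate decomposable Specht modules in~\cite{SS}. Our arguments with submodules of induced modules are in the spirit of~\cite{KKKO}.

In Section~\ref{Defs} we set up notation and introduce the moves. In Section~\ref{Reduced} we study a normal form, which is where the grading is used. Sections~\ref{TwoIrr}, \ref{OneRed} and~\ref{TwoRed} prove Theorem~\ref{Main} when none, one or both of $S^\la$ and $S^\mu$ are reducible. We do not treat $e=2$, and the classification for arbitrary bipartitions remains open.

\section{Definitions}\label{Defs}
\subsection{The algebras}
Fix a field $\F$ and $q\in\F^\times$ of quantum characteristic $e$, where $3\leq e<\infty$. If $q=1$ we use the degenerate Hecke algebras. Set $I=\Z/e\Z$. Let $\alpha_i$ for $i\in I$ be the simple roots of type $A^{(1)}_{e-1}$, let $\delta=\sum_i\alpha_i$, and let $R_\beta$ be the Khovanov-Lauda-Rouquier algebra of content $\beta$~\cite{KL,Rouquier}. By~\cite{BK}, the blocks of the Hecke algebras of type $A$, and of type $B$ with equal cyclotomic parameters, are the cyclotomic quotients of the algebras $R_\beta$ for the weights $\Lambda_0$ and $2\Lambda_0$ respectively.

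Modules are finite-dimensional and graded. We write $X\langle d\rangle$ for $X$ with its degrees raised by $d$, and $X\approx Y$ for an isomorphism up to shift. The spaces $\Hom$ and $\End$ contain maps of all degrees, and $\Hom_0$ and $\End_0$ are their degree $0$ parts. By~\cite{GG}, $X$ is indecomposable as an ungraded module if and only if $\End_0(X)$ has no non-trivial idempotent. Simple modules are absolutely simple and we always give them their self-dual grading. A \emph{word} of $X$ is a residue sequence whose idempotent does not kill $X$.

We recall some standard facts~\cite{KL,LV}. Suppose that $X$ and $Y$ have contents $\beta$ and $\gamma$. The induced module $X\circ Y$ satisfies
\begin{equation}\label{Frob}
\Hom(X\circ Y,Z)\cong\Hom(X\boxtimes Y,\Res Z),\qquad (X\circ Y)^*\cong (Y^*\circ X^*)\langle(\beta,\gamma)\rangle .
\end{equation}
In particular, if $X$ and $Y$ are simple then $\End(X\circ Y)$ and $\End(Y\circ X)$ are anti-isomorphic. A restriction of $X\circ Y$ to a parabolic subalgebra with two factors has a Mackey filtration. Up to shift, its layers are $(X'\circ Y')\boxtimes(X''\circ Y'')$, where $X'\boxtimes X''$ and $Y'\boxtimes Y''$ run over the layers of chosen filtrations of restrictions of $X$ and $Y$.

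Let $\re_i$ be the $i$-restriction functor, which removes a final letter $i$ from words. There is an exact sequence
\begin{equation}\label{SES}
0\to X\circ \re_iY\to \re_i(X\circ Y)\to(\re_iX\circ Y)\langle-(\alpha_i,\gamma)\rangle\to0 .
\end{equation}
Let $\eps_i(X)$ be maximal such that $\re_i^{\eps_i(X)}X\neq0$, and let $E_iX$ be the image of $X$ under the divided power $\re_i^{(\eps_i(X))}$. If $X$ is simple then $E_iX$ is simple and self-dual. If $m=\eps_i(X)$ and $n=\eps_i(Y)$ then $\eps_i(X\circ Y)=m+n$ and
\begin{equation}\label{Shift}
E_i(X\circ Y)\cong(E_iX\circ E_iY)\langle m(n-(\alpha_i,\gamma))\rangle .
\end{equation}
Finally, $L(i)$ is the simple module of content $\alpha_i$.

\begin{lemma}\label{Words}
If $Z$ is a non-zero quotient of $X\circ Y$, there are simple quotients $X'$ of $X$ and $Y'$ of $Y$ such that $ww'$ is a word of $Z$ for all words $w$ of $X'$ and $w'$ of $Y'$. If $Z$ is a non-zero submodule of $X\circ Y$, there are simple submodules $X'$ and $Y'$ such that all the words $w'w$ are words of $Z$.
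\end{lemma}

\begin{proof}
By~\eqref{Frob}, $\Res Z$ contains a non-zero quotient of $X\boxtimes Y$, and this has a simple quotient $X'\boxtimes Y'$. The second statement is dual to the first.
\end{proof}

\begin{lemma}\label{Disjoint}
Suppose that $X$ and $Y$ are simple and that there is no $i$ with $\eps_i(X)>0$ and $\eps_i(Y)>0$. Then $\End(X\circ Y)=\F$.
\end{lemma}

\begin{proof}
The bottom Mackey layer of $\Res_{\beta,\gamma}(X\circ Y)$ is $X\boxtimes Y$. In every other layer, $X''$ has non-zero content. A non-zero map from $X\boxtimes Y$ to such a layer gives a non-zero map $Y\to X''\circ Y''$. By Lemma~\ref{Words}, some word of $Y$ then ends with the last letter of a word of $X$, which is a contradiction. Now apply~\eqref{Frob}.
\end{proof}

\subsection{Hooks}
We use the graded Specht modules of~\cite{BKW,KMR}, with all charges equal to $0$. By~\cite[Theorem~8.2]{KMR},
\[S^{(\la,\mu)}\approx S^\la\circ S^\mu .\]
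The Specht modules of~\cite{SS} are dual to these, which makes no difference to decomposability. If a component is empty we have a Specht module of type $A$, which is indecomposable.

Let $\la=(a,1^b)$ where $a\geq1$ and $b\geq0$. Its \emph{arm} has $a-1$ nodes and its \emph{leg} has $b$ nodes. It is a \emph{row} if $b=0$ and a \emph{column} if $a=1$. The words of $S^\la$ consist of the letter $0$ followed by a shuffle of $(1,2,\ldots,a-1)$ and $(-1,-2,\ldots,-b)$. Define the \emph{type} of $\la$ to be
\[(\tau_1,\tau_2)=(a-1,-b)\in I^2 .\]
The abacus configuration of $\la$ is obtained from that of the empty partition by moving one bead, and the type records the two runners involved. The removable nodes of $\la\neq(1)$ have residues $\tau_1$ (if $a\geq2$) and $\tau_2$ (if $b\geq1$). The addable nodes have residues $\tau_1+1$, $\tau_2-1$ and, if $a\geq 2$ and $b\geq 1$, also $0$. Say that $\la$ is \emph{typical} if $e\nmid|\la|$, that is, if $\tau_2\neq\tau_1+1$.

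\begin{lemma}\label{Typical}
Suppose that $\la$ is typical and $i\neq0$. Then $\la$ does not have both an addable and a removable $i$-node. Removing all the removable $i$-nodes, or adding all the addable $i$-nodes, gives a typical hook.
\end{lemma}

\begin{proof}
The first statement follows from the residues above. If $|\la|\equiv1$ then $\tau_1=\tau_2$, so we remove two nodes or none. If we remove two nodes then $|\la|\equiv 1$. Hence the new size is not divisible by $e$. The same argument applies to adding nodes, with $|\la|\equiv-1$.
\end{proof}

We need the following known facts.
\begin{enumerate}
\item[(H1)] The module $E_iS^\la$ is, up to shift, the Specht module obtained by removing all the removable $i$-nodes of $\la$. If $\rf_i$ denotes $i$-induction in type $A$, then $\rf_iS^\la=0$ when $\la$ has no addable $i$-node~\cite{BKW}.
\item[(H2)] The module $S^\la$ is simple if $\la$ is typical, a row or a column. Otherwise it is a non-split extension of two simple modules~\cite{Peel,James}.
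\item[(H3)] A restriction of $S^\la$ to a parabolic subalgebra with two factors is filtered by shifts of modules $S^\nu\boxtimes S^{\la/\nu}$ with $\nu\subseteq\la$. If $\nu=(x)$ then $S^{\la/\nu}\approx P\circ Q$, where $P$ and $Q$ are one-dimensional with words $(x,\ldots,a-1)$ and $(-1,\ldots,-b)$~\cite{Muth}.
\item[(H4)] Twisting by the sign automorphism, which negates residues, sends $S^\la$ to a shift of $(S^{\la'})^*$~\cite{KMR}. Hence the graded algebras $\End(S^\la\circ S^\mu)$ and $\End(S^{\mu'}\circ S^{\la'})$ are anti-isomorphic. We refer to this as \emph{conjugation}.
\end{enumerate}
If $\gamma$ is the content of a hook with $n$ removable and $n^+$ addable $i$-nodes, then $n-(\alpha_i,\gamma)=n^+-\delta_{i0}$. So when $Y$ is a hook Specht module, the shift in~\eqref{Shift} is $m(n^+-\delta_{i0})$.

Suppose that $S^\la$ is reducible. Then $\la$ has type $(r,r+1)$ for some $r\in I$, and we say that $\la$ is \emph{reducible of residue $r$}. Its conjugate is reducible of residue $-1-r$. Both $\re_rS^\la$ and $\re_{r+1}S^\la$ are simple, so each comes from one composition factor. The standard generator of $S^\la$ has a word ending in $r+1$. Therefore $\re_{r+1}S^\la$ comes from the head and $\re_rS^\la$ comes from the socle. Thus each composition factor $D$ has a unique residue $i$ with $\re_iD\neq0$, and $\re_iD$ is labelled by a typical hook of type $(i-1,i+1)$. Since the content of $D$ is a multiple of $\delta$, we have $\rf_jD=0$ for $j\notin\{0,i\}$.

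\begin{lemma}\label{Row}
Let $\mu$ be a hook which is not a row, and let $U$ be a module all of whose words begin with $0$. Suppose that $a\geq a'\geq1$. Then $\Hom(S^{(a)}\circ U,S^{(a')}\circ S^\mu)$ is zero if $a>a'$, and is isomorphic to $\Hom(U,S^\mu)$ if $a=a'$.
\end{lemma}

\begin{proof}
By~\eqref{Frob} and (H3), it is enough to show that $S^{(a)}\boxtimes U$ has no non-zero map to a Mackey layer $(X'\circ S^\nu)\boxtimes(X''\circ S^{\mu/\nu})$ with $\nu$ non-empty. Suppose that it has one. By Lemma~\ref{Words}, every word of the socle of $S^\nu$ is an initial segment of $(0,1,\ldots,a-1)$. If $\nu$ had a non-empty leg, its socle would have a word beginning $(0,-1)$. So $\nu$ is a row. Now there is a non-zero map $U\to X''\circ P\circ Q$, and Lemma~\ref{Words} gives a word of $U$ beginning with $-1$, a contradiction.
\end{proof}

\begin{corollary}\label{RowCor}
If $\mu$ is a hook which is not a row, and $U$ is $S^\mu$ or its socle, then $\End(S^{(a)}\circ U)=\F$. If $S^\la$ and $S^\mu$ are simple and exactly one of $\la,\mu$ is a row, or exactly one is a column, then $\End(S^\la\circ S^\mu)=\F$.
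\end{corollary}

\begin{proof}
The first statement holds because $\Hom(U,S^\mu)=\F$. The second follows by exchanging the factors and by conjugation.
\end{proof}

\subsection{Moves}
Say that $X$ is \emph{$i$-generated} if every non-zero quotient $Z$ of $X$ has $\eps_i(Z)=\eps_i(X)$, and \emph{$i$-cogenerated} if every non-zero submodule has this property. A simple module has both properties, as does a module with $\eps_i=0$. If $\la$ is reducible of residue $r$ then $S^\la$ is $r$-cogenerated and $(r+1)$-generated. The next lemma follows by looking at the image of $f$.

\begin{lemma}\label{Faithful}
Let $f:U\to V$ be non-zero. If $U$ is $i$-generated then $\eps_i(U)\leq\eps_i(V)$, and if $V$ is $i$-cogenerated then $\eps_i(U)\geq\eps_i(V)$. In either case, if $\eps_i(U)=\eps_i(V)$ then $E_if\neq0$.
\end{lemma}

\begin{proposition}\label{Move}
Suppose that each of $X$ and $Y$ is a hook Specht module or a composition factor of one, and let $i\in I$.
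\begin{enumerate}
\item If $X$ and $Y$ are $i$-generated, and $\re_iX=0$ or $\rf_iY=0$, then $X\circ Y$ is $i$-generated.
\item If $X$ and $Y$ are $i$-cogenerated, and $\re_iY=0$ or $\rf_iX=0$, then $X\circ Y$ is $i$-cogenerated.
\end{enumerate}
In both cases $E_i$ embeds the graded algebra $\End(X\circ Y)$ in $\End(E_iX\circ E_iY)$. If $\rf_iX=\rf_iY=0$, this embedding is an isomorphism.
\end{proposition}

\begin{proof}
We prove (1), since (2) is dual to it. If $\re_iX=0$, the result follows from Lemma~\ref{Words}, and this holds for any module $X$.

Suppose that $\rf_iY=0$. Kang and Kashiwara~\cite{KK} give an exact sequence
\[0\to R_{\alpha_i}\circ Y\to Y\circ R_{\alpha_i}\to\rf_iY\to0,\]
up to shift, which is compatible with the action of the polynomial generator of $R_{\alpha_i}$. Hence $L(i)\circ Y\approx Y\circ L(i)$. Let $m=\eps_i(X)$ and let $Z$ be a simple quotient of $X\circ Y$. The module $X$ is generated by its restriction to $R_{\beta-m\alpha_i}\otimes R_{m\alpha_i}$. The composition factors of this restriction are shifts of modules $X^-\boxtimes L(i)^{\circ m}$ with $\re_iX^-=0$. So for one of these, $Z$ is a quotient of a shift of
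\[X^-\circ L(i)^{\circ m}\circ Y\approx(X^-\circ Y)\circ L(i)^{\circ m}.\]
By the first case $X^-\circ Y$ is $i$-generated, so Lemma~\ref{Words} gives $\eps_i(Z)\geq\eps_i(Y)+m$.

The embedding comes from Lemma~\ref{Faithful} and~\eqref{Shift}. Finally, suppose that $\rf_iX=\rf_iY=0$. Then $X\circ Y$ is a module for the cyclotomic quotient at $2\Lambda_0$, and its $\mathfrak{sl}_2$-weight at $i$ is $-\eps_i(X\circ Y)$. It is therefore killed by $i$-induction, and on such modules the divided power $E_i$ is fully faithful~\cite{CR}.
\end{proof}

We call an application of Proposition~\ref{Move} a \emph{move at $i$}. When $\rf_iX=\rf_iY=0$ we call it a \emph{Scopes move}; for Specht modules it then swaps two adjacent runners in both components. If a module obtained by a move is indecomposable, or has $\End_0=\F$, then the same is true of the original module.

\begin{ex}
Let $e=3$. Scopes moves at $1$ and then $2$ take $((5,1^2),(8,1^2))$ to $((4,1),(7,1))$ and then to $((4),(7))$. On the other hand, $((4,1),(3,1))$ has both addable and removable $0$-nodes, so there is no Scopes move at $0$. Proposition~\ref{Move}(2) still gives a move to $((3,1),(3,1))$.
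\end{ex}

\section{Bihooks}
\subsection{Reduced hooks}\label{Reduced}
Call a hook \emph{reduced} if it has type $(0,0)$. The reduced hooks are $(ke+1,1^{je})$ for $j,k\geq0$, and we write $H(k,j)$ for the corresponding simple module. Say that $H(k,j)$ is \emph{mixed} if $j,k\geq1$, and set $C=H(0,0)=L(0)$.

Let $\Psi_h$ and $\Psi_v$ be the composites of restriction functors which remove the final segments
\[h=(1,2,\ldots,e-1,0)\qquad\text{and}\qquad v=(-1,-2,\ldots,1,0)\]
from words. Since $e\geq3$, the word $h$ can only be removed from the arm of a reduced hook, and $v$ only from the leg. So $\Psi_hH(k,j)\cong H(k-1,j)$ and $\Psi_vH(k,j)\cong H(k,j-1)$, where a module with a negative parameter is zero. There is no shift, because restriction preserves self-duality.

Let $\Psi\in\{\Psi_h,\Psi_v\}$ and let $H,H'$ be reduced. Every word of $H$ or $H'$ ends in $0$, while $h$ and $v$ each contain only one $0$. The Mackey filtration therefore has only two layers:
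\begin{equation}\label{PsiSES}
0\to H\circ\Psi H'\to\Psi(H\circ H')\to\Psi H\circ H'\to0 .
\end{equation}
Again there is no shift, since $h$ and $v$ have content $\delta$. Note also that $(H\circ H')^*\cong(H'\circ H)\langle2\rangle$.

\begin{lemma}\label{Corner}
If $H$ and $H'$ are reduced, a non-zero homogeneous map $H\circ C\to C\circ H'$ has degree $2$ if $H'$ is mixed, and degree $0$ otherwise.
\end{lemma}

\begin{proof}
Since $\rf_0C=0$, the source is $0$-generated and the target is $0$-cogenerated. So $\eps_0(H)=\eps_0(H')=m$, say. Let $n^+$ be the number of addable $0$-nodes of the hook labelling $H'$. By Lemma~\ref{Faithful} and~\eqref{Shift}, we obtain a non-zero map of the same degree
\[(E_0H)\langle-m\rangle\to(E_0H')\langle n^+-1\rangle .\]
Both $E_0H$ and $E_0H'$ are simple and self-dual, so the degree is $m+n^+-1$. We have $(m,n^+)=(2,1)$ if $H'$ is mixed, and $(m,n^+)=(1,0)$ otherwise.
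\end{proof}

\begin{proposition}\label{Normal}
Let $H_1,H_2,H_3,H_4$ be reduced.
\begin{enumerate}
\item There is no non-zero map $H_1\circ H_2\to H_3\circ H_4$ of negative degree.
\item If $H_1$ is mixed then $\End_0(H_1\circ H_2)=\F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f:H_1\circ H_2\to V$ be non-zero and suppose that $\Psi H_2\neq0$. Then $f$ is injective on the simple module $H_1\boxtimes H_2$, so
\begin{equation}\label{Restrict}
\Psi f\text{ is non-zero on the submodule }H_1\circ\Psi H_2 .
\end{equation}
Take $V=H_3\circ H_4$. By~\eqref{PsiSES} we obtain a non-zero map of the same degree from $H_1\circ\Psi H_2$ to $H_3\circ\Psi H_4$ or to $\Psi H_3\circ H_4$. Repeating this, we can replace $H_2$ by $C$, keeping $H_1$ fixed and shrinking $H_3$ and $H_4$. Dually, we can replace $H_3$ by $C$, keeping $H_4$ fixed and shrinking $H_1$ and $H_2$. Doing both in turn and applying Lemma~\ref{Corner} proves (1).

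For (2), let $\Psi^\star$ be a composite of copies of $\Psi_h$ and $\Psi_v$ such that $\Psi^\star H_2=C$. By~\eqref{Restrict}, $\End_0(H_1\circ H_2)$ embeds in
\[\Hom_0(H_1\circ C,\Psi^\star(H_1\circ H_2)).\]
The module $\Psi^\star(H_1\circ H_2)$ has a filtration whose bottom layer is $H_1\circ C$ and whose other layers have the form $H\circ H'$ with $H'\neq C$. A move at $0$ shows that $\End(H_1\circ C)=\F$. So it is enough to show that $\Hom_0(H_1\circ C,H\circ H')=0$ when $H'\neq C$.

If $H'$ is mixed, we replace $H$ by $C$ as above, keeping $H'$ fixed, and apply Lemma~\ref{Corner}. Otherwise $H'$ is labelled by a row or a column with more than one node. A non-zero map then dualises to a non-zero map $H'\circ H\to C\circ H_1$. This contradicts Lemma~\ref{Row}, after twisting by sign in the case of a column.
\end{proof}

\subsection{Two irreducible components}\label{TwoIrr}
For the rest of the paper, $\la=(a,1^b)$ and $\mu=(c,1^d)$.

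\begin{proposition}\label{Simple}
Suppose that $S^\la$ and $S^\mu$ are simple and that $\End_0(S^\la\circ S^\mu)\neq\F$. Then $(\la,\mu)$ is horizontal or vertical. In particular, $\la$ and $\mu$ have the same type.
\end{proposition}

\begin{proof}
By Proposition~\ref{Move}, there is a move at $i$ provided that one of the two hooks has no addable $i$-node or no removable $i$-node. The resulting components are again simple. Let $\ell=\min\{b,d\}$ and $u=\min\{a-1,c-1\}$.

Suppose that $\ell,u\geq e$. Then both hooks are typical, so by Lemma~\ref{Typical} we may make moves at non-zero residues until both are reduced. No $0$-node is removed, so both of the reduced hooks are mixed. This contradicts Proposition~\ref{Normal}(2).

Conjugating and exchanging the factors if necessary, we may therefore assume that $d=\ell<e$ and $\ell\leq u$. We make moves at $-\ell,-\ell+1,\ldots,-1$, in this order. Each arm loses at most one node in this process, so the second component has a non-empty arm and leg before each move. It is therefore typical, and it has a removable node of the relevant residue. By Lemma~\ref{Typical} it has no addable node of that residue, so the moves are allowed.

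At the end, the second component is a row $(\bar c)$ and the first has at least $b-\ell$ nodes in its leg. By Corollary~\ref{RowCor}, the first component is a row $(\bar a)$, and so $b=d=\ell$. By Lemma~\ref{Disjoint}, $\bar a\equiv\bar c$. If $\bar c<e$, then moves at $\bar c-1,\ldots,1,0$ remove the second component altogether and leave a simple module, which is a contradiction. So $\bar c\geq e$, and similarly $\bar a\geq e$. If $\ell=0$, this shows that $(\la,\mu)$ is horizontal.

Suppose that $\ell\geq1$. We have $\bar a=a-1$ if $a-1$ is congruent to one of $-\ell,\ldots,-1$, and $\bar a=a$ otherwise. Since $\la$ is typical, $a-1\not\equiv-\ell-1$. It follows that $\bar a$ determines $a$ modulo $e$. The same holds for $c$, so $a\equiv c$. If $a=e$ then $\bar a=e-1$, so in fact $a>e$, and similarly $c>e$. Thus $(\la,\mu)$ is horizontal.
\end{proof}

\subsection{One reducible component}\label{OneRed}

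\begin{lemma}\label{WithD}
Suppose that $\la$ is typical and that $D$ is a composition factor of a reducible hook Specht module. Then $\End_0(S^\la\circ D)=\F$.
\end{lemma}

\begin{proof}
Let $i$ be the residue with $\re_iD\neq0$. If $\la$ has no removable $i$-node, apply Lemma~\ref{Disjoint}. Note that if $j\notin\{0,i\}$ and $\la$ has no removable $j$-node, then we may add all the addable $j$-nodes to $\la$. This reverses a Scopes move, so it does not change the endomorphism algebra, and $\la$ remains typical.

Suppose that $i=0$. If $\tau_1=0$ then $\la$ has no removable $1$-node, and we add its addable $1$-nodes. Now $\tau_1\neq0$. If $\tau_2=0$ then $\la$ has no removable $(-1)$-node, and we add its addable $(-1)$-nodes. The resulting hook has no removable $0$-node, and we are done.

Suppose that $i\neq0$. If $\la$ has two removable $i$-nodes, choose $j\in\{i-1,i+1\}$ with $j\neq0$ and add the addable $j$-node. So we may assume that exactly one of $\tau_1,\tau_2$ is equal to $i$. By Lemma~\ref{Typical} there is a move at $i$. It replaces $D$ by the Specht module of a hook of type $(i-1,i+1)$. It replaces $\la$ by a hook of a different type, because the typical hook $\la$ does not have type $(i,i+1)$ or $(i-1,i)$. Now apply Proposition~\ref{Simple}.
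\end{proof}

\begin{lemma}\label{NonSplit}
Suppose that $S^\mu$ is reducible with socle $D$. Then $S^\la\circ D$ is not a direct summand of $S^\la\circ S^\mu$.
\end{lemma}

\begin{proof}
Under the equivalence with modules for affine Hecke algebras~\cite{BK,Rouquier}, the product $\circ$ is parabolic induction. Restricting to the finite Hecke algebra $\mathcal H$ of type $A$, our inclusion becomes
\[\Ind(S^\la\otimes D)\hookrightarrow\Ind(S^\la\otimes S^\mu),\]
where we induce from a parabolic subalgebra $\mathcal H'$. As an $\mathcal H'$-bimodule, $\mathcal H'$ is a direct summand of $\mathcal H$, so the identity functor is a direct summand of $\Res\Ind$. If the inclusion split, then so would $S^\la\otimes D\hookrightarrow S^\la\otimes S^\mu$. This contradicts (H2).
\end{proof}

\begin{proposition}\label{One}
If exactly one of $S^\la$ and $S^\mu$ is reducible then $S^\la\circ S^\mu$ is indecomposable.
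\end{proposition}

\begin{proof}
By conjugation, we may assume that $S^\la$ is simple and that $\mu$ is reducible of residue $r$. By Corollary~\ref{RowCor}, we may assume that $\la$ is not a row. Let $D_1$ and $D_2$ be the socle and head of $S^\mu$. Then $S=S^\la\circ S^\mu$ has a submodule $X\approx S^\la\circ D_1$ with quotient $Y\approx S^\la\circ D_2$. We use two arguments.

\smallskip
(a) \emph{If $\la$ has no removable $r$-node or no addable $(r+1)$-node, and $\End_0(X)=\End_0(Y)=\F$, then $S$ is indecomposable.} In the first case $X$ is $r$-generated and $\eps_r(X)>\eps_r(Y)$. In the second, $Y$ is $(r+1)$-cogenerated and $\eps_{r+1}(Y)>\eps_{r+1}(X)$. Either way $\Hom(X,Y)=0$ by Lemma~\ref{Faithful}. So an idempotent in $\End_0(S)$ preserves $X$, and acts as $0$ or $1$ on each of $X$ and $Y$. By Lemma~\ref{NonSplit} the two values agree, so the idempotent is trivial.

\smallskip
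(b) \emph{If $\la$ has no removable $(r+1)$-node, there is a move at $r+1$ to $S^\la\circ S^{(c,1^{d-1})}$.} The new second component is typical, has type $(r,r+2)$ and is not a column.

\smallskip
Suppose first that $\la$ is not typical, so that it is a column whose removable node has residue $1$. If $r\neq0$, apply (b) and Corollary~\ref{RowCor}. If $r=0$ then $\End(X)=\F$ by Lemma~\ref{Disjoint}. Conjugation turns $D_2$ into the socle of $S^{\mu'}$ and $\la$ into a row, so $\End(Y)=\F$ by Corollary~\ref{RowCor}. Now apply (a).

Suppose that $\la$ is typical. By Lemma~\ref{WithD} and (a), we may assume that $\la$ has a removable $r$-node and an addable $(r+1)$-node. If it has no removable $(r+1)$-node, then (b) and Proposition~\ref{Simple} finish the proof unless $\la$ has type $(r,r+2)$. In that case we first make a move at $r+2$, which is allowed since $\re_{r+2}S^\mu=0$. As $\la$ is not a row, this changes its type to $(r,r+3)$, and now (b) and Proposition~\ref{Simple} apply.

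Finally, suppose that $\la$ also has a removable $(r+1)$-node. By Lemma~\ref{Typical}, $r=-1$, and so $\la$ has type $(0,-1)$. It has no addable $(-1)$-node and $S^\mu$ is $(-1)$-cogenerated, so there is a move at $-1$. This gives typical hooks of types $(0,0)$ and $(-2,0)$, and we apply Proposition~\ref{Simple}.
\end{proof}

\subsection{Two reducible components}\label{TwoRed}
Throughout this section, $\la$ and $\mu$ are reducible of residues $r$ and $s$ respectively, and $S=S^\la\circ S^\mu$.

\begin{lemma}\label{Different}
If $r\neq s$ then $S$ is indecomposable.
\end{lemma}

\begin{proof}
If $r\neq s+1$ then $\re_rS^\mu=0$, so there is a move at $r$. If $r=s+1$, conjugation preserves this relation and replaces $s$ by $-2-s$, so we may assume that $s\neq0$. Then $\la$ has no addable or removable $s$-node, so there is a move at $s$. In both cases the move leaves exactly one reducible component, and we apply Proposition~\ref{One}.
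\end{proof}

\begin{lemma}\label{Same}
Suppose that $r=s\neq-1$ and that $a>e$ or $c>e$. Then $S$ is indecomposable.
\end{lemma}

\begin{proof}
Grade $S^\la$ and $S^\mu$ so that the simple modules $M=\re_rS^\la$ and $N=\re_rS^\mu$ are self-dual. Let $M'$ and $N'$ be the simple modules labelled by $(a,1^{b-1})$ and $(c,1^{d-1})$. Exchanging the two largest entries of a tableau is a bijection from the standard $\la$-tableaux whose words end in $(r,r+1)$ to those whose words end in $(r+1,r)$, and it raises degrees by $1$. As $\re_{r+1}M$ and $\re_rM'$ are self-dual, this and the same argument for $\mu$ show that
\begin{equation}\label{Heads}
\re_{r+1}S^\la\cong M'\langle-1\rangle,\qquad\re_{r+1}S^\mu\cong N'\langle-1\rangle .
\end{equation}
The contents of $\la$ and $\mu$ are multiples of $\delta$. So by~\eqref{SES}, $\re_rS$ has a submodule $X=S^\la\circ N$ with quotient $Y=M\circ S^\mu$.

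We claim that $\Hom_0(X,Y)=0$. Suppose that $f:X\to Y$ is non-zero of degree $0$. We apply $E_j$ for $j=r-1,r-2,\ldots,r+2$ in turn; these are the $e-2$ residues other than $r$ and $r+1$. Each $\re_j$ kills $S^\la$ and $S^\mu$. So at each step the source is $j$-generated, the target is $j$-cogenerated, and the shifts in~\eqref{Shift} are zero. By Lemma~\ref{Faithful}, the map remains non-zero and the arms of $M$ and $N$ lose nodes at exactly the same steps. If only one of $a$ and $c$ were greater than $e$, this would fail at $j=0$. So $a,c>e$, and we obtain a non-zero map of degree $0$
\[S^\la\circ N_0\to M_0\circ S^\mu,\]
where $M_0$ and $N_0$ are labelled by $(a-e+1,1^b)$ and $(c-e+1,1^d)$.

These two hooks are typical of type $(r+1,r+1)$. Since $r+1\neq0$, each has two removable and no addable $(r+1)$-nodes. Hence the source is $(r+1)$-generated, and both sides have $\eps_{r+1}=3$. The shift in~\eqref{Shift} is $0$ for the source and $2$ for the target. Using~\eqref{Heads}, we obtain a non-zero map of degree $-2$
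\[M'\circ E_{r+1}N_0\to E_{r+1}M_0\circ N' .\]

All four factors are now labelled by typical hooks of type $(r,r+2)$. We remove nodes of non-zero residue from the four hooks simultaneously until they are reduced. By Lemma~\ref{Typical}, none of them has an addable node of the residue being removed. So at each step the map remains non-zero and the shifts are zero. This contradicts Proposition~\ref{Normal}(1), and the claim is proved.

Now let $\phi\in\End_0(S)$ be an idempotent. By the claim, $\re_r\phi$ preserves $X$. By Proposition~\ref{One}, it acts as $0$ or $1$ on each of $X$ and $Y$. Let $y$ be the last polynomial generator of the Khovanov-Lauda-Rouquier algebra, acting on $\re_rS$. It commutes with $\re_r\phi$. It acts as zero on $X$ and on $Y$, because $M$ and $N$ are simple. If $\re_r\phi$ took different values on $X$ and $Y$, we would therefore have $y=0$ on $\re_rS$. But $S$ has words ending in $(r,r)$, and on their word spaces the nil-Hecke relations force $y\neq0$.

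So after replacing $\phi$ by $1-\phi$ if necessary, we have $\re_r\phi=0$. By Lemma~\ref{Words}, every non-zero submodule of $S$ has a word ending in $r$. Hence $\phi=0$.
\end{proof}

\begin{proposition}\label{Two}
If $S$ is decomposable then $\la=\mu$ and $|\la|=e$.
\end{proposition}

\begin{proof}
By Lemma~\ref{Different}, $r=s$. If $r=0$ then $a>e$, contradicting Lemma~\ref{Same}. By conjugation, $r\neq-1$. So Lemma~\ref{Same} applies both to $(\la,\mu)$ and to its conjugate, giving $a,c\leq e$ and $b,d<e$. Since $\la$ and $\mu$ have the same type, they are equal. Their size is a multiple of $e$ which is less than $2e$.
\end{proof}

Theorem~\ref{Main} follows from Propositions~\ref{Simple}, \ref{One} and~\ref{Two}. Combining it with the results of~\cite{RouqSchur,FS,SS} quoted in the introduction, we obtain the classification conjectured by Speyer and Sutton.

\begin{corollary}
Suppose that $3\leq e<\infty$ and that $\F$ has characteristic $p\neq2$. A Specht module for the Hecke algebra of type $B$ labelled by a bihook $(\la,\mu)$ is decomposable if and only if the two cyclotomic parameters are equal and one of the following holds.
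\begin{enumerate}
\item $\la=\mu$ and $|\la|=e$.
\item $(\la,\mu)$ is horizontal or vertical with parameters $j$ and $k$, and either $j,k>1$ or $p\nmid j+k$.
\end{enumerate}
\end{corollary}

In every decomposable case, the two components have the same $e$-core and their $e$-quotients lie on a single common runner. It would be interesting to know whether this is necessary for arbitrary bipartitions. The proof of Proposition~\ref{Move} does not use the fact that the components are hooks, but to apply it one needs to know something about the heads and socles of Specht modules of type $A$.

\end{document}
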